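\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Oo}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\w}{w}

\title{A non-linear Segre bound for arbitrary fat points in $\mathbb P^n$}
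\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fat points, Segre's bound, regularity index, Hilbert function, Seshadri constant}
\subjclass[2020]{Primary: 13D40. Secondary: 14C20, 14F18}

\begin{document}

\begin{abstract}
Segre's bound estimates the regularity index of a fat point scheme by its weight on linear spaces, and it can be far from the true value. We introduce an analogous number, defined by the incidences of the points with subvarieties of any degree. We prove that it equals the regularity index of \emph{every} fat point scheme in $\PP^n_\CC$ up to a factor depending only on $n$. The contribution of curves is sharp: the regularity index is the largest weight per unit of degree carried by a curve, up to an error $O_n((\sum m_i^2)^{1/2})$. We also determine, up to a factor depending only on $n$, the initial degree and the Hilbert function in every degree. No assumption is made on the number, the position or the multiplicities of the points.
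\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, a non-empty set $S=\{p_1,\dots,p_s\}\subset\PP^n=\PP^n_\CC$ and integers $m_1\ge\dots\ge m_s\ge1$. The fat point scheme $Z=\sum m_ip_i$ is defined by the forms of $R=\CC[x_0,\dots,x_n]$ having multiplicity at least $m_i$ at each $p_i$. For $Y\subseteq\PP^n$ we put $\w_Y(Z)=\sum_{p_i\in Y}m_i$, and $\w(Z)=\sum m_i$.

The interpolation problem asks for the Hilbert function $H_Z(d)$, the number of conditions that $Z$ imposes on forms of degree $d$. This function equals $\binom{n+d}{n}$ below the \emph{initial degree} $\alpha(Z)$, the least degree of a hypersurface containing $Z$. It equals the length of $Z$ from the \emph{regularity index} $\reg(Z)$ onwards, where $\reg(Z)$ is the least $d\ge0$ with $h^1(\Ii_Z(d))=0$.

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $n$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

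\subsection{Segre's bound}

The first estimate for $\reg(Z)$ is due to Segre \cite{Se}, who in 1961 treated general points of the plane. In 1993 Catalisano, Trung and Valla \cite{CTV} extended it to points in linearly general position in $\PP^n$. For arbitrary points the conjectured extension was
\begin{equation}\label{segre}
\reg(Z)\le\max_{L}\left\lfloor\frac{\w_L(Z)+\dim L-2}{\dim L}\right\rfloor ,
\end{equation}
where $L$ runs over the linear spaces of positive dimension. Thi\^en \cite{Th} and Fatabbi and Lorenzini \cite{FL} settled the case $n=3$. Ballico, Dumitrescu and Postinghel \cite{BDP} settled the case $s=n+3$. Nagel and Trok \cite{NT} then proved \eqref{segre} in general.

The bound \eqref{segre} is attained on rational normal curves, but for a given scheme it need not have the right order of magnitude. For $s$ general simple points it is about $s/n$, while $\reg(Z)\asymp s^{1/n}$. For this reason \cite{BDP} also studies improvements of \eqref{segre} and the schemes that attain it, a problem going back to \cite{CTV}.

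Precise results exist for particular supports. The Hilbert function is known for points on a rational normal curve \cite{CG,LPS}. For many very general points of equal multiplicity, the asymptotic behaviour is given by the recent proof of Nagata's conjecture and its analogue in higher dimension \cite{OAI,LU}. For arbitrary supports there are the combinatorial bounds of \cite{CHT}, and the inequalities of \cite{HS,DH} between different symbolic powers of the ideal of $S$.

\subsection{A non-linear Segre bound}

For $1\le r\le n$ set
\[
\sigma_r(Z)=\max_{\dim Y=r}\Bigl(\frac1{\deg Y}\sum_{p_i\in Y}m_i^{\,r}\Bigr)^{1/r},
\qquad
\tau(Z)=\max_{2\le r\le n}\sigma_r(Z),
\]
where $Y$ runs over the irreducible subvarieties of $\PP^n$. As in \eqref{segre}, one only records which points lie on $Y$. The singularities of $Y$ play no role.

\begin{theorem}\label{A}
There is a constant $C_n$ such that every fat point scheme $Z\subset\PP^n$ satisfies
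\[
\max\{\sigma_1(Z),\tau(Z)\}-1\ \le\ \reg(Z)\ \le\ \sigma_1(Z)+C_n\,\tau(Z).
\]
In particular $\reg(Z)+1\asymp\max_r\sigma_r(Z)$.
\end{theorem}

Since $\tau(Z)\le(\sum m_i^2)^{1/2}$, the theorem gives
\begin{equation}\label{asymp}
\reg(Z)=\max_{\Gamma}\frac{\w_\Gamma(Z)}{\deg\Gamma}+O_n\Bigl(\bigl(\textstyle\sum m_i^2\bigr)^{1/2}\Bigr),
\end{equation}
where $\Gamma$ runs over the irreducible curves. A curve spanning $L$ has degree at least $\dim L$. So, up to rounding, \eqref{segre} is the worst case of the main term of \eqref{asymp}.

\subsection{The Hilbert function}

By a \emph{cover} of $Z$ we mean a finite family of pairs $(Y_j,\mu_j)$, with $Y_j\subsetneq\PP^n$ an irreducible subvariety and $\mu_j\ge1$ an integer, such that each $p_i$ lies on some $Y_j$ with $\mu_j\ge m_i$. Points are allowed among the $Y_j$. Let $S_\mu=\{p_i:m_i\ge\mu\}$.

\begin{theorem}\label{B}
For every fat point scheme $Z\subset\PP^n$,
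\begin{equation}\label{alpha}
\alpha(Z)\asymp\min_{\mathrm{covers}}\ \max_{1\le c\le n}\Bigl(\sum_{\codim Y_j=c}\mu_j^{\,c}\deg Y_j\Bigr)^{1/c}.
\end{equation}
Moreover, for every $d\ge\alpha(Z)$,
\begin{equation}\label{hilb}
H_Z(d)\ \asymp\ \min_{\mathrm{covers}}\sum_j d^{\dim Y_j}\mu_j^{\codim Y_j}\deg Y_j\ \asymp\ \sum_{\mu\ge1}\mu^{n-1}H_{S_\mu}\bigl(\lfloor d/\mu\rfloor\bigr).
\end{equation}
\end{theorem}

The conjectures on general fat points predict that speciality is caused by multiple subvarieties in the base locus. Theorem \ref{B} proves a coarse form of this principle for all configurations. Neither theorem gives exact values, and we have not tried to optimise the constants. In particular they do not decide the conjecture of \cite{CG} or that of Segre, Harbourne, Gimigliano and Hirschowitz.

For reduced schemes much of this is close to existing work. The plane case of Theorem \ref{A} is in the spirit of Ellia and Peskine \cite{EP}. In higher dimension one can use the method of Angehrn and Siu \cite{AS} and Koll\'ar \cite{Ko}, which we adapt in Lemma \ref{point}. The comparison between Hilbert functions and degrees of varieties is due to Chardin and Philippon \cite{Ch,CP}, and was developed by Walsh \cite{Wal}. Lemma \ref{comp} is essentially theirs, and Lemma \ref{trans} is a variant of their results. One passes from simple points to equal multiplicities by the argument of Waldschmidt and Skoda \cite{Wa,Sk}, recalled in Lemma \ref{multiple}.

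The difficulty lies in unequal multiplicities. Grouping the points according to the size of $m_i$ loses an unbounded factor. Numerical criteria for nefness, on the other hand, involve the numbers $\mult_{p_i}Y$. Our main step is Proposition \ref{curve}, which bounds the contribution of the singular points of any curve by $\tau(Z)$.

Section \ref{prelim} collects the tools. Theorems \ref{A} and \ref{B} are proved in Sections \ref{secA} and \ref{secB}. Section \ref{compare} contains consequences and examples.

\section{Postulation of multiple sets}\label{prelim}

For a bounded function $\nu:\PP^n\to\NN$, let $I(\nu)_d$ be the space of forms of degree $d$ with multiplicity at least $\nu(x)$ at every $x$. For real $t\ge0$, let $H_\nu(t)$ be its codimension in $R_d$, where $d=\lfloor t\rfloor$. If $B\subseteq\PP^n$, we write $\mu B$ for $\mu$ times the characteristic function of $B$, and $B$ for $1B$.

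We use multiplier ideals as in \cite[Chapter 9]{La}. A \emph{$\QQ$-ideal} is a formal product $\fd=\prod\fa_j^{c_j}$ of non-zero ideal sheaves, with rational $c_j\ge0$. It has \emph{degree at most $t$} if there are integers $t_j$ such that each $\fa_j(t_j)$ is globally generated and $\sum c_jt_j\le t$.

Let $E$ run over the prime divisors on a log resolution, and let $A_E>0$ be the log discrepancy of $E$. The multiplier ideal $\Jj(\fd)$ consists of the functions $g$ with $\ord_Eg>\ord_E\fd-A_E$ for all $E$. Its zero set $N(\fd)$ is the union of the images of the $E$ with $\ord_E\fd\ge A_E$.

We say that $\fd$ is \emph{lc} at $x$ if $\ord_E\fd\le A_E$ whenever the image of $E$ contains $x$. In that case $\ord_x\fd\le n$, the ideal $\Jj(\fd)$ is radical near $x$, and $x\notin N(\fd^{1-\varepsilon})$ for $0<\varepsilon<1$. We need two further facts.

\begin{itemize}
\item[(M1)] If $\fd$ has degree at most $t$, then $H^i(\Jj(\fd)(d))=0$ for $i>0$ and $d+n+1>t$. This is Nadel's theorem \cite[Section 9.4]{La}. By Castelnuovo--Mumford regularity, $\Jj(\fd)(\lfloor t\rfloor)$ is then globally generated.
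\item[(M2)] If $\ord_x\fd\ge n+\mu-1$, then $\Jj(\fd)\subseteq\fm_x^\mu$. If $\ord_x\fd<1$, then $x\notin N(\fd)$. See \cite[Propositions 9.3.2 and 9.5.13]{La}.
\end{itemize}

\begin{lemma}\label{double}
The function $H_\nu$ is non-decreasing, and $H_\nu(kt)\le k^nH_\nu(t)$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
In a bounded range of degrees, finitely many points already define $I(\nu)$. So we may assume that $\nu$ has finite support, contained in an affine chart. The standard monomials for a graded order form a set $\Lambda\subset\NN^n$ that is closed under decreasing the coordinates, and $H_\nu(t)=\sharp\{\beta\in\Lambda:|\beta|\le t\}$. The map $\beta\mapsto\lfloor\beta/k\rfloor$ preserves $\Lambda$, and its fibres have at most $k^n$ elements.
\end{proof}

\begin{lemma}\label{multiple}
Let $B\subseteq\PP^n$ and let $\mu\ge1$ be an integer. Then $H_{\mu B}(t)\lesssim\mu^nH_B(t/\mu)$ for all $t\ge0$. If $t\ge\mu$, then also $\mu^nH_B(t/\mu)\lesssim H_{\mu B}(t)$.
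\end{lemma}

\begin{proof}
Let $e=\lfloor t/\mu\rfloor$. Choose $T\subseteq B$ with $\sharp T=H_B(e)$ and $I(T)_e=I(B)_e$.

Suppose that $f\ne0$ has degree at most $t$ and multiplicity at least $n\mu$ along $T$. By (M2), the ideal $\Jj=\Jj((f)^{1/\mu})$ vanishes on $T$. By (M1) it is generated by forms of degree $e$, so it vanishes on $B$. By (M2) again, $f$ has multiplicity at least $\mu$ along $B$. Hence $H_{\mu B}(t)\le H_{n\mu T}(t)\lesssim\mu^n\,\sharp T$.

For $p\in T$ choose $f_p\in R_e$ vanishing on $T\setminus\{p\}$ and not at $p$. The spaces $f_p^\mu R_{\mu-1}$ show that $\mu T$ imposes independent conditions in degree $\mu e+\mu-1$. If $t\ge\mu$, this degree is at most $2t$. Therefore $\binom{\mu+n-1}{n}\sharp T\le H_{\mu B}(2t)\le2^nH_{\mu B}(t)$.
\end{proof}

An irreducible variety $Y$ of dimension $r$ satisfies $H_Y(d)\le\binom{d+r}{r}\deg Y$, by \cite{Ch}. Thus
\begin{equation}\label{upper}
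H_Y(t)\lesssim t^r\deg Y\qquad\text{for }t\ge1 .
\end{equation}
The reverse inequality holds for components of a base locus.

\begin{lemma}\label{comp}
Let $V$ be the zero set of a non-zero space of forms of degree $e\ge1$. Let $Y$ be a union of $r$-dimensional irreducible components of $V$. Then $H_Y(t)\gtrsim t^r\deg Y$ for all $t\ge e$.
\end{lemma}

\begin{proof}
Put $c=n-r$ and $\delta=\deg Y$. A general linear space $L=\{y_1=\dots=y_r=0\}\cong\PP^c$ meets $Y$ transversally in $\delta$ points, and these are isolated in $V\cap L$. Let $\fa$ be the ideal generated on $L$ by the given forms. By (M2), $N(\fa^c)=V\cap L$. By (M1), $H^1(L,\Jj(\fa^c)(ce))=0$. So there are $g_1,\dots,g_\delta\in R_{ce}$ that are linearly independent on $Y\cap L$.

Take a linear form $y_0$ with no zero on $Y\cap L$. Then $Y\cap L$ is a fibre of $(y_0:\dots:y_r):Y\to\PP^r$, and the $g_j$ remain independent on all nearby fibres. Hence on $Y$ they satisfy no linear relation with coefficients in $\CC[y_0,\dots,y_r]$. This gives $H_Y(ce+u)\ge\delta\binom{u+r}{r}$ for all integers $u\ge0$. Take $u=\lfloor t\rfloor$ and apply Lemma \ref{double} with $k=n+1$.
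\end{proof}

\section{The non-linear Segre bound for arbitrary points}\label{secA}

The proof of Theorem \ref{A} rests on the following inequality.

\begin{proposition}\label{curve}
For every fat point scheme $Z$ and every irreducible curve $\Gamma\subset\PP^n$,
\[
\sum_{p_i\in\Gamma}m_i\,(\mult_{p_i}\Gamma-1)\ \lesssim\ \tau(Z)\deg\Gamma .
\]
\end{proposition}

We deduce it from a global lemma and a local one. In both we work in an affine chart that contains $S$ and meets $\Gamma$, with coordinates $x_1,\dots,x_n$.

\begin{lemma}\label{trans}
There are integers $1\le a_1\le\dots\le a_{n-1}$ with $a_1\cdots a_{n-1}\lesssim\deg\Gamma$, and polynomials $f_1,\dots,f_{n-1}$ vanishing on $\Gamma$ with $\deg f_j\le a_j$, whose gradients are linearly independent at a general point of $\Gamma$.
\end{lemma}

\begin{proof}
Consider the gradients of the polynomials of degree at most $t$ that vanish on $\Gamma$. Let $\rho(t)$ be the dimension of their span in $\CC(\Gamma)^n$. For large $t$ we have $\rho(t)=n-1$. Let $a_j$ be the least $t$ with $\rho(t)\ge j$. The $f_j$ can be chosen one after the other, so it remains to bound the product of the $a_j$.

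Fix an integer $t\ge1$ and put $\rho=\rho(t)$. Order the coordinates so that the span above projects injectively to the first $\rho$ of them. Then, if $\deg g\le t$ and $g,\partial_1g,\dots,\partial_\rho g$ vanish on $\Gamma$, all first derivatives of $g$ vanish on $\Gamma$.

We claim that if $\deg g\le t$ and $\partial^\beta g$ vanishes on $\Gamma$ for all $\beta\in\NN^\rho$ with $|\beta|<\mu$, then $g$ has multiplicity at least $\mu$ along $\Gamma$. This is clear for $\mu=1$. For $\mu>1$, apply the previous remark to each $\partial^\beta g$ with $|\beta|<\mu-1$. It shows that every $\partial_lg$, $1\le l\le n$, satisfies the hypothesis for $\mu-1$. The claim follows by induction.

The claim gives $H_{\mu\Gamma}(t)\le\mu^{\rho}H_\Gamma(t)$. By Lemma \ref{multiple},
\begin{equation}\label{growth}
H_\Gamma(t)\gtrsim\mu^{\,n-\rho(t)}H_\Gamma(t/\mu)\qquad\text{for }1\le\mu\le t .
\end{equation}
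Put $a_0=1$. For $0\le j\le n-2$ we obtain
\[
H_\Gamma(a_{j+1})\gtrsim(a_{j+1}/a_j)^{n-j}H_\Gamma(a_j).
\]
Indeed, this is trivial if $a_{j+1}=a_j$. Otherwise use \eqref{growth} with $t=a_{j+1}-1$ and $\mu=\lfloor t/a_j\rfloor\ge a_{j+1}/(2a_j)$, noting that $\rho(t)\le j$.

Multiplying these inequalities gives $H_\Gamma(a_{n-1})\gtrsim a_1\cdots a_{n-2}\,a_{n-1}^2$. On the other hand $H_\Gamma(a_{n-1})\lesssim a_{n-1}\deg\Gamma$ by \eqref{upper}.
\end{proof}

Fix such $f_j$. After reordering the coordinates, none of the minors
\[
J_j=\det\frac{\partial(f_1,\dots,f_j)}{\partial(x_1,\dots,x_j)},\qquad1\le j\le n-1,
\]
vanishes identically on $\Gamma$. A \emph{branch} of $\Gamma$ at $p$ is a point $\gamma$ of the normalisation lying over $p$. Put $e_\gamma=\ord_\gamma\fm_p$. The sum of the $e_\gamma$ over the branches at $p$ is $\mult_p\Gamma$.

\begin{lemma}\label{local}
Let $b_1,\dots,b_{n-1}\ge0$ be real numbers. Let $G$ be a set of branches of $\Gamma$ at a point $p$ of the chart, with $\ord_\gamma J_j\le b_je_\gamma$ for all $\gamma\in G$ and all $j$. Then
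\[
\sum_{\gamma\in G}e_\gamma\le\prod_{j=1}^{n-1}(1+b_j).
\]
\end{lemma}

\begin{proof}
Let $\Oo$ be the local ring of $\PP^n$ at $p$, and let $e=\sum_{\gamma\in G}e_\gamma$. For real $u>0$ put
\[
\fa_u=\{g\in\Oo:\ \ord_\gamma g\ge ue_\gamma\text{ for all }\gamma\in G\},
\]
and choose a vector space complement $T_u$ of $\fa_u$ in $\Oo$. The ring $\Oo_{\Gamma,p}$ has finite colength $c$ in its normalisation, so $\dim T_u\ge eu-c$.

Fix an integer $M$. For $\beta\in\NN^{n-1}$ put $u(\beta)=M-\sum_j(1+b_j)\beta_j$. We claim that the map
\[
\bigoplus_{u(\beta)>0}T_{u(\beta)}\longrightarrow\Oo/\fm_p^M,\qquad(g_\beta)\longmapsto F=\sum_\beta g_\beta f_1^{\beta_1}\cdots f_{n-1}^{\beta_{n-1}},
\]
is injective. Consider the derivations
\[
D_jg=\det\frac{\partial(f_1,\dots,f_{j-1},g)}{\partial(x_1,\dots,x_j)} .
\]
We have $D_jf_k=0$ for $k<j$, and $D_jf_j=J_j$. So $D_j$ preserves the ideal $(f_1,\dots,f_{j-1})$. Modulo $f_j$, the element $D_j^{\,l}(f_j^{\,k}h)$ equals $l!\,J_j^{\,l}h$ if $k=l$, and it is zero if $k>l$.

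Let $\beta$ be the lexicographically smallest index with $g_\beta\ne0$. Applying the last two remarks for $j=1,\dots,n-1$ in turn, we find
\[
D_{n-1}^{\beta_{n-1}}\cdots D_1^{\beta_1}F\equiv g_\beta\prod_j\beta_j!\,J_j^{\beta_j}\pmod{(f_1,\dots,f_{n-1})}.
\]
If $F\in\fm_p^M$, the left side lies in $\fm_p^{M-|\beta|}$. Restricting to a branch $\gamma\in G$ gives
\[
\ord_\gamma g_\beta\ge(M-|\beta|)e_\gamma-\sum_j\beta_jb_je_\gamma=u(\beta)e_\gamma .
\]
Thus $g_\beta\in\fa_{u(\beta)}\cap T_{u(\beta)}=0$, a contradiction. This proves the claim.

Comparing dimensions, we get
\[
\binom{M+n-1}{n}\ge\sum_{u(\beta)>0}\bigl(e\,u(\beta)-c\bigr)=\frac{e\,M^n}{n!\prod_j(1+b_j)}+O(M^{n-1}).
\]
Now let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
Write $\tau=\tau(Z)$ and $\delta=\deg\Gamma$. Call a branch $\gamma$ at $p_i$ \emph{good} if $\ord_\gamma J_j\le e_\gamma a_jm_i/\tau$ for all $j$, and \emph{bad} otherwise.

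A bad branch at $p_i$ satisfies $m_ie_\gamma<(\tau/a_j)\ord_\gamma J_j$ for some $j$. Since $\deg J_j\le na_j$, B\'ezout's theorem gives $\sum_\gamma\ord_\gamma J_j\le na_j\delta$. So the sum of the numbers $m_ie_\gamma$ over all bad branches is at most $n^2\tau\delta$.

To the good branches at $p_i$ we apply Lemma \ref{local} with $b_j=a_jm_i/\tau$. As the $a_j$ are non-decreasing, we obtain
\begin{align*}
\sum_{p_i\in\Gamma}m_i(\mult_{p_i}\Gamma-1)
&\le n^2\tau\delta+\sum_{p_i\in\Gamma}m_i\Bigl(\prod_{j=1}^{n-1}\Bigl(1+\frac{a_jm_i}{\tau}\Bigr)-1\Bigr)\\
&\le n^2\tau\delta+\sum_{r=2}^n\binom{n-1}{r-1}\frac{a_{n-r+1}\cdots a_{n-1}}{\tau^{r-1}}\sum_{p_i\in\Gamma}m_i^{\,r}.
\end{align*}
The set $\{f_1=\dots=f_{n-r}=0\}$ is smooth of dimension $r$ at a general point of $\Gamma$. Let $Y_r$ be the closure of its component containing $\Gamma$, with $Y_n=\PP^n$. By B\'ezout's inequality, $\deg Y_r\le a_1\cdots a_{n-r}$. For $r\ge2$ the definition of $\tau$ therefore gives
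\[
\sum_{p_i\in\Gamma}m_i^{\,r}\le\tau^ra_1\cdots a_{n-r}.
\]
The total is thus at most $n^2\tau\delta+2^{n-1}\tau\,a_1\cdots a_{n-1}$. By Lemma \ref{trans} this is $\lesssim\tau\delta$.
\end{proof}

Proposition \ref{curve} is a statement about nefness. A direct application of a vanishing theorem would replace $m_i$ by $m_i+n-1$, and so spoil the coefficient of $\sigma_1$. The next lemma supplies the extra multiplicity at a cost of only $O_n(\tau)$. We regard $S$ as a reduced scheme, so that $1\le\tau(S)\le\tau(Z)$.

\begin{lemma}\label{point}
There are a point $p\in S$, an integer $t\lesssim\tau(S)$ and an ideal sheaf $\fa\subseteq\Ii_S$ with $\fa(t)$ globally generated, such that near $p$ the ideal $\fa$ defines a reduced scheme of dimension at most $1$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(S)$. Call a $\QQ$-ideal $\fd$ \emph{admissible} if $S\subseteq N(\fd)$ and the set $S(\fd)$ of points of $S$ at which $\fd$ is lc is non-empty. Let $r(\fd)$ be the largest dimension of $N(\fd)$ at a point of $S(\fd)$. It suffices to find an admissible $\fd$ of degree $\lesssim\tau$ with $r(\fd)\le1$. We can then take $\fa=\Jj(\fd)$ and $p\in S(\fd)$, by (M1).

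Since $s\le\tau^n$, a non-zero form $g$ of degree $\lesssim\tau$ vanishes on $S$. Let $c\le n$ be the largest number such that $(g)^c$ is lc at some point of $S$. Then $(g)^c$ is admissible.

Now let $\fd$ be admissible of degree $\lesssim\tau$, with $r=r(\fd)\ge2$. We construct an admissible $\QQ$-ideal of degree $\lesssim\tau$ with a smaller value of $r$. This has to be done fewer than $n$ times, so it proves the lemma.

We use the following operation. Let $\fb\ne0$ be an ideal vanishing on $S(\fd)$. For small rational $\varepsilon>0$ put
\[
\fd'=\fd^{1-\varepsilon}\fb^{\,c},
\]
where $c$ is the largest number such that $\fd'$ is lc at some point of $S(\fd)$. Then $c$ is rational, $0<c\le n$, and $S(\fd)\subseteq N(\fd')$. At the points of $S\setminus S(\fd)$, the $\QQ$-ideal $\fd'$ is not lc, because $\varepsilon$ is small. Hence $\fd'$ is admissible and $S(\fd')\subseteq S(\fd)$. Near $S(\fd)$ the set $N(\fd^{1-\varepsilon})$ is empty, so there $N(\fd')$ lies in the zero set of $\fb$.

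\medskip
\emph{Step 1.} Choose a minimal family of irreducible components of $N(\fd)$ covering $S(\fd)$. Let $Y$ be one of them and let $Y'$ be the union of the others. Then $\dim Y\le r$ and $S(\fd)\not\subseteq Y'$.

Replace $\fd$ by $\fd\cdot\Ii_{Y'}^{\,\eta}$, with $\eta>0$ so small that the degree grows by at most $1$. Each component of $Y'$ was the image of a divisor $E$ with $\ord_E\fd\ge A_E$. So the new $\fd$ is lc at no point of $Y'$, and nothing changes outside $Y'$. Thus $\fd$ is admissible, $S(\fd)\subseteq Y$, and $Y$ is still a component of $N(\fd)$.

\medskip
\emph{Step 2.} Apply the operation with $\fb=\Ii_Y$. Let $E$ be a divisor with image $Y$ and $\ord_E\fd\ge A_E$. Since $\fd'$ is lc at a point of $Y$, we have $c\le\varepsilon A_E$. So for small $\varepsilon$ the degree again grows by at most $1$.

Rename $\fd'$ as $\fd$. Now $N(\fd)\subseteq Y$ near $S(\fd)$. If $r(\fd)<r$ we are done. Otherwise $\dim Y=r$ and $Y$ is a component of $N(\fd)$.

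\medskip
\emph{Step 3.} By (M1), $\Jj(\fd)$ is generated by forms of some degree $e\lesssim\tau$. Lemma \ref{comp} gives $H_Y(t)\gtrsim t^r\deg Y$ for $t\ge e$. Since $r\ge2$, we also have $\sharp(S\cap Y)\le\tau^r\deg Y$. So for some integer $t$ with $e\le t\lesssim\tau$ there is $g\in R_t$ vanishing on $S\cap Y$ but not on $Y$.

Apply the operation with $\fb=\Jj(\fd)+(g)$. The degree grows by at most $nt$. Near $S(\fd')$ the set $N(\fd')$ lies in $Y\cap\{g=0\}$. Hence $r(\fd')<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $X$ be the blow-up of $\PP^n$ at $S$, with hyperplane class $H$ and exceptional divisors $E_i$. Put $D_\lambda=\lambda H-\sum m_iE_i$. If $\widetilde Y$ is the strict transform of a subvariety $Y$ of dimension $r\ge1$, then
\begin{equation}\label{inter}
D_\lambda^{\,r}\cdot\widetilde Y=\lambda^r\deg Y-\sum_im_i^{\,r}\mult_{p_i}Y .
\end{equation}
For $\lambda=\reg(Z)+1$ the sheaf $\Ii_Z(\lambda)$ is globally generated, so $D_\lambda$ is nef. Then \eqref{inter} gives $\sigma_r(Z)\le\reg(Z)+1$ for all $r$. This is the lower bound.

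We turn to the upper bound. By Proposition \ref{curve} and \eqref{inter} with $r=1$, the class $D_\lambda$ is nef for some rational $\lambda\le\sigma_1(Z)+C\tau(Z)$, where $C$ depends only on $n$. Fix a rational $\varepsilon\in(0,1)$ such that $H-\varepsilon\sum E_i$ is ample. Then
\[
A=(\lambda+1)H-\sum(m_i+\varepsilon)E_i
\]
is ample. Choose $k$ with $kA$ very ample, and let $\fb$ be the ideal generated on $\PP^n$ by the corresponding forms of degree $k(\lambda+1)$. Its zero set is $S$, and $\ord_{p_i}\fb\ge k(m_i+\varepsilon)$.

Take $p$, $t$ and $\fa$ from Lemma \ref{point}, and put
\[
\fd=\fa^{\,n-1-\varepsilon}\,\fb^{1/k}.
\]
We have $\ord_{p_i}\fd\ge m_i+n-1$, so $\Jj(\fd)\subseteq\Ii_Z$ by (M2). In a punctured neighbourhood of $p$, the ideal $\fb$ is trivial, and $\fa$ is either trivial or the ideal of a smooth curve. The ideal of a smooth curve has log canonical threshold $n-1$. Therefore $p$ is an isolated point of $N(\fd)$.

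Let $d\ge\lambda+(n-1)t$. By (M1) the map $R_d\to H^0(\Oo_{\PP^n}/\Jj(\fd)(d))$ is surjective. Write $p=p_j$ and $Z'=Z-m_jp_j$. As $p_j$ is isolated in $N(\fd)$, the forms of degree $d$ vanishing on $Z'$ map onto $\Oo_{p_j}/\fm_{p_j}^{m_j}$. Hence $h^1(\Ii_Z(d))=h^1(\Ii_{Z'}(d))$.

This equality holds for all $d\ge\sigma_1(Z)+C'\tau(Z)$, with $C'$ depending only on $n$. The numbers $\sigma_1$ and $\tau$ do not increase when a point is removed. So induction on $s$ gives $h^1(\Ii_Z(d))=0$ for all these $d$. Since $\tau(Z)\ge1$, we may take $C_n=C'+1$.
\end{proof}

\section{The Hilbert function of arbitrary fat points}\label{secB}

This section is devoted to Theorem \ref{B}. The \emph{cost} of a cover in degree $d$ is the sum $\sum_jd^{\dim Y_j}\mu_j^{\codim Y_j}\deg Y_j$. The main point is to find a cover of small cost. We do so by stratifying the base locus of the linear system by multiplicity.

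\begin{proposition}\label{cheap}
If $d\ge\alpha(Z)$, then $Z$ has a cover whose cost in degree $d$ is $\lesssim H_Z(d)$.
\end{proposition}

\begin{proof}
Let $W=H^0(\Ii_Z(d))\ne0$. Let $\nu(x)$ be the least multiplicity at $x$ of a non-zero member of $W$. Then $\nu\le d$, $\nu(p_i)\ge m_i$ and $I(\nu)_d=W$. For $k\ge0$ put
\[
U_k=\{x:\ 2^k\le\nu(x)<2^{k+1}\}.
\]
Let $\nu_k$ be equal to $\nu$ where $\nu\ge2^k$, and to $0$ elsewhere. The numbers $h_k=H_{\nu_k}(4d)$ are non-increasing, and $h_0\le4^nH_Z(d)$ by Lemma \ref{double}.

Fix $k$ with $U_k\ne\emptyset$ and put $\mu=2^k\le d$. Choose a set $T\subseteq U_k$ of $H_{U_k}(d/\mu)$ points that imposes independent conditions in degree $\lfloor d/\mu\rfloor$. For $x\in T$, let $f_x$ be a form of that degree vanishing on $T\setminus\{x\}$ and not at $x$.

For $x\in T$, some member of $W$ has a partial derivative $g_x$ of order $\nu(x)<2\mu$ with $g_x(x)\ne0$. If $\nu(y)\ge4\mu$, then
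\[
\mult_yg_x\ge\nu(y)-2\mu\ge\nu(y)/2 .
\]
So the multiples of $g_x^2f_x^\mu$ of degree $4d$ lie in $I(\nu_{k+2})_{4d}$. The form $g_x^2f_x^\mu$ has degree at most $3d$, and $d\ge\mu$. Hence these multiples show that the map
\[
I(\nu_{k+2})_{4d}\longrightarrow\bigoplus_{x\in T}\Oo_x/\fm_x^\mu
\]
is surjective. Its kernel contains $I(\nu_k)_{4d}$. Therefore $h_k-h_{k+2}\ge\mu^n\,\sharp T/n!$. Summing over $k$ gives
\begin{equation}\label{layers}
\sum_k2^{kn}H_{U_k}(d/2^k)\le n!\,(h_0+h_1)\lesssim H_Z(d).
\end{equation}

For $U_k\neq\emptyset$ put $e_k=\lfloor nd/2^k\rfloor\ge d/2^k\ge1$. Take $0\ne f\in W$. By (M1) and (M2), the ideal $\Jj((f)^{n/2^k})$ is generated in degree $e_k$ and vanishes on $U_k$. So $I(U_k)_{e_k}\ne0$.

Let $V_k\subsetneq\PP^n$ be the zero set of $I(U_k)_{e_k}$. It contains $U_k$, and $H_{V_k}(e_k)=H_{U_k}(e_k)$. Apply Lemma \ref{comp} in each dimension, and then Lemma \ref{double}. With $Y$ running over the components of $V_k$, we get
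\[
\sum_Y(d/2^k)^{\dim Y}\deg Y\lesssim H_{U_k}(e_k)\lesssim H_{U_k}(d/2^k).
\]
Give each component of $V_k$ the multiplicity $2^{k+1}$. As $k$ varies these pairs form a cover of $Z$, because $\nu(p_i)\ge m_i$. By \eqref{layers} its cost is $\lesssim H_Z(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $d\ge1$, and let $Y$ be irreducible of dimension $r$. Then $H_{\mu Y}(d)\lesssim d^r\mu^{n-r}\deg Y$. For $\mu\le d$ this follows from Lemma \ref{multiple} and \eqref{upper}. For $\mu>d$ it follows from $\dim R_d\lesssim d^n$. Hence every cover satisfies
\begin{equation}\label{easy}
H_Z(d)\le\sum_jH_{\mu_jY_j}(d)\lesssim\sum_jd^{\dim Y_j}\mu_j^{\codim Y_j}\deg Y_j .
\end{equation}
Together with Proposition \ref{cheap}, this proves the first relation in \eqref{hilb}.

Let $d\ge\alpha(Z)$, so that $d\ge m_1$, and let $\Sigma$ be the last sum in \eqref{hilb}. By Lemma \ref{multiple},
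\[
H_Z(d)\le\sum_{k\ge0}H_{2^{k+1}S_{2^k}}(d)\lesssim\sum_{k\ge0}2^{kn}H_{S_{2^k}}(d/2^k)\lesssim\Sigma .
\]
In the last step the $k$-th term is compared with the terms of $\Sigma$ having $2^{k-1}<\mu\le2^k$.

Conversely, take any cover and put $r_j=\dim Y_j\le n-1$. The set $S_\mu$ is empty for $\mu>d$, and it lies in the union of the $Y_j$ with $\mu_j\ge\mu$. So \eqref{upper} gives
\[
\Sigma\lesssim\sum_j\sum_{\mu\le\mu_j}\mu^{n-1}(d/\mu)^{r_j}\deg Y_j\le\sum_jd^{r_j}\mu_j^{n-r_j}\deg Y_j .
\]
This completes the proof of \eqref{hilb}.

Finally, let $\beta\ge1$ be the right side of \eqref{alpha}. For $d=\alpha(Z)$, Proposition \ref{cheap} gives a cover of cost $\lesssim d^n$. Hence $\beta\lesssim\alpha(Z)$. For $d\ge\beta$, a cover realising $\beta$ has cost at most $n\beta d^{n-1}$. By \eqref{easy}, $H_Z(d)<\dim R_d$ as soon as $d/\beta$ exceeds a constant depending only on $n$. Hence $\alpha(Z)\lesssim\beta$.
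\end{proof}

\section{Comparison with Segre's bound}\label{compare}

\subsection{Segre's original hypothesis}

Say that $S$ is in \emph{generic position} if every $T\subseteq S$ has $H_T(d)=\min\{\sharp T,\binom{n+d}{n}\}$ for all $d$. In the plane this means no three points on a line, no six on a conic, and so on. For such points the term $\w(Z)/n$ of \eqref{segre} should be replaced by the $\ell^n$-norm of the multiplicities.

\begin{corollary}\label{generic}
If $S$ is in generic position, then $\reg(Z)+1\asymp(\sum m_i^n)^{1/n}$.
\end{corollary}

\begin{proof}
Let $Y$ be irreducible of dimension $r$, containing $N\ge1$ points of $S$. These impose independent conditions in degree $\lceil nN^{1/n}\rceil$. So \eqref{upper} gives $N\lesssim N^{r/n}\deg Y$. By H\"older's inequality,
\[
\sum_{p_i\in Y}m_i^{\,r}\le\sigma_n(Z)^rN^{1-r/n}\lesssim\sigma_n(Z)^r\deg Y .
\]
Thus $\sigma_r(Z)\lesssim\sigma_n(Z)$ for all $r$, and Theorem \ref{A} applies.
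\end{proof}

\subsection{Achieving Segre's bound}

For points in linearly general position, equality in \eqref{segre} does not force $S$ to lie on a rational normal curve, as is shown in \cite{BDP}. It does force almost all of the weight to lie on one.

Indeed, suppose that $\reg(Z)\ge(\w(Z)-1)/n$, and that $\w(Z)/m_1$ is large in terms of $n$. By \eqref{asymp} some irreducible curve $\Gamma$ satisfies
\[
\frac{\w_\Gamma(Z)}{\deg\Gamma}\ge\frac{\w(Z)}{n}-O_n\bigl(\sqrt{m_1\w(Z)}\bigr)>\max\Bigl\{\frac{\w(Z)}{n+1},\,nm_1\Bigr\}.
\]
Then $\deg\Gamma\le n$. Also $\Gamma$ contains more than $n$ points of $S$, so it spans $\PP^n$. Thus $\Gamma$ is a rational normal curve, and the weight outside $\Gamma$ is $O_n(\sqrt{m_1\w(Z)})$.

The same reasoning applies at any fraction of the weight, and to any support. If $\reg(Z)\ge\w(Z)/k$ for an integer $k$, and $\w(Z)/m_1$ is large in terms of $n$ and $k$, then the maximum in \eqref{asymp} is attained by a curve of degree at most $k$.

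\subsection{The role of each dimension}

If the multiplicities are comparable, curves alone determine the order of the regularity index.

\begin{corollary}\label{curvesonly}
Every fat point scheme $Z\subset\PP^n$ satisfies
\[
\sigma_1(Z)\le\reg(Z)+1\lesssim\sigma_1(Z)\sqrt{1+\log(m_1/m_s)} .
\]
\end{corollary}

\begin{proof}
First let $T$ be a reduced finite set. Suppose that $\sigma=\max_j\sigma_j(T)$ is attained by $Y$, of dimension $r$. Cut $Y$ by $r-1$ general hypersurfaces of degree $\reg(T)+1\lesssim\sigma$ through $T$. Their linear system has base locus $T$. So the result is a curve of degree $\lesssim\sigma^{r-1}\deg Y$ containing the $\sigma^r\deg Y$ points of $T\cap Y$. One of its components gives $\sigma_1(T)\gtrsim\sigma$.

Apply this to the sets $T_k=\{p_i:2^k\le m_i<2^{k+1}\}$. The number $\ell$ of non-empty ones is $\lesssim1+\log(m_1/m_s)$. We get $2^k\sigma_r(T_k)\lesssim2^k\sigma_1(T_k)\le\sigma_1(Z)$, and hence $\sigma_r(Z)^r\lesssim\ell\,\sigma_1(Z)^r$. So $\tau(Z)\lesssim\sqrt\ell\,\sigma_1(Z)$, and Theorem \ref{A} applies.
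\end{proof}

\begin{example}
No dimension can be omitted from Theorem \ref{A}. Fix $1\le r\le n$. Take $s$ general points of a linear space $\PP^r\subseteq\PP^n$, with $m_i=\lceil(s/i)^{1/r}\rceil$. Then $\sigma_r(Z)\ge(s\log s)^{1/r}$.

We claim that $\sigma_j(Z)\lesssim s^{1/r}$ for all $j\ne r$. For $j>r$ this holds because $\sum m_i^j\lesssim s^{j/r}$. For $j<r$, a variety of dimension $j$ containing $N$ of the points has degree $\gtrsim N^{1-j/r}$, as in Corollary \ref{generic}. The sum of the $m_i^j$ over those points is $\lesssim s^{j/r}N^{1-j/r}$.

The case $r=2$ also shows that the logarithmic factor in Corollary \ref{curvesonly} has the right order.
\end{example}

\begin{example}\label{ci}
The term $C_n\tau(Z)$ cannot be dropped. Let $Z$ be a reduced complete intersection of $n$ hypersurfaces of degree $e$. Then $\reg(Z)=n(e-1)$. The sheaf $\Ii_Z(e)$ is globally generated, so $\sigma_r(Z)\le e$ for all $r$, by \eqref{inter}. Letting $e\to\infty$ gives $C_n\ge n-1$.
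\end{example}

Our proof gives a much larger constant than $n-1$. Example \ref{ci} suggests the following sharp form of Theorem \ref{A}, which we leave open.

\begin{question}
Does every fat point scheme $Z\subset\PP^n$ satisfy $\reg(Z)\le\sigma_1(Z)+\dots+\sigma_n(Z)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995), 291--308.

\bibitem{BDP} E. Ballico, O. Dumitrescu and E. Postinghel, \emph{On Segre's bound for fat points in $\PP^n$}, arXiv:1504.05151.

\bibitem{CG} M. V. Catalisano and A. Gimigliano, \emph{On the Hilbert function of fat points on a rational normal cubic}, arXiv:alg-geom/9412016.

\bibitem{CTV} M. V. Catalisano, N. V. Trung and G. Valla, \emph{A sharp bound for the regularity index of fat points in general position}, Proc. Amer. Math. Soc. 118 (1993), 717--724.

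\bibitem{Ch} M. Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France 117 (1989), 305--318.

\bibitem{CP} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999), 471--481.

\bibitem{CHT} S. Cooper, B. Harbourne and Z. Teitler, \emph{Combinatorial bounds on Hilbert functions of fat points in projective space}, arXiv:0912.1915.

\bibitem{DH} T. H. Dinh and T. H. H\`a, \emph{Frobenius dilation of Hilbert function, Demailly's conjecture, and varieties of powers}, arXiv:2609.06767.

\bibitem{EP} Ph. Ellia and Ch. Peskine, \emph{Groupes de points de $\PP^2$: caract\`ere et position uniforme}, Lecture Notes in Math. 1417, Springer, 1990, 111--116.

\bibitem{FL} G. Fatabbi and A. Lorenzini, \emph{On a sharp bound for the regularity index of any set of fat points}, J. Pure Appl. Algebra 161 (2001), 91--111.

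\bibitem{HS} T. H. H\`a and A. Sivakumar, \emph{Polynomial interpolation and the Waldschmidt constant of points in projective space}, arXiv:2608.16040.

\bibitem{Ko} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem{LPS} A. Laface, E. Postinghel and L. J. Santana S\'anchez, \emph{On linear systems with multiple points on a rational normal curve}, arXiv:2205.04184.

\bibitem{LU} A. Laface and L. Ugaglia, \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones}, arXiv:2612.07738.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{NT} U. Nagel and B. Trok, \emph{Segre's regularity bound for fat point schemes}, arXiv:1611.06279.

\bibitem{OAI} OpenAI, \emph{Nagata's conjecture for plane curves} and \emph{Maximal multipoint Seshadri constants in higher dimensions}, preprints, 2026, github.com/openai/math.

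\bibitem{Se} B. Segre, \emph{Alcune questioni su insiemi finiti di punti in geometria algebrica}, Atti Convegno Internaz. Geometria Algebrica (Torino, 1961), 15--33.

\bibitem{Sk} H. Skoda, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ et applications arithm\'etiques}, Lecture Notes in Math. 578, Springer, 1977, 314--323.

\bibitem{Th} P. V. Thi\^en, \emph{Segre bound for the regularity index of fat points in $\PP^3$}, J. Pure Appl. Algebra 151 (2000), 197--214.

\bibitem{Wa} M. Waldschmidt, \emph{Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables II}, Lecture Notes in Math. 578, Springer, 1977, 108--135.

\bibitem{Wal} M. N. Walsh, \emph{The polynomial method over varieties}, Invent. Math. 222 (2020), 469--512.

\end{thebibliography}

\end{document}
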